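\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\KLD}[2]{D(#1\,\|\,#2)}
\newcommand{\ARL}{\mathrm{ARL}}
\newcommand{\WADD}{\mathrm{WADD}}
\newcommand{\CADD}{\mathrm{CADD}}
\newcommand{\tauT}{\tau_{\text{T-SR}}}
\newcommand{\tauW}{\tau_{\text{W-SGLR}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Second-Order Optimal Quickest Change Detection under a Nuisance Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal may undergo a critical change, which must be detected, and a nuisance change, which must be ignored. The minimax detection delay subject to an average run length of at least $\gamma$ is determined up to a bounded additive term, under both Lorden's and Pollak's criteria and for every ordering of the four Kullback-Leibler divergences involved. It has the form $(\log\gamma+\kappa\log\log\gamma)/I+O(1)$, where $I$ and $\kappa\in\{0,1\}$ are explicit and may differ between the two criteria. One stopping time, computed by five scalar recursions, attains both values. The earlier optimality theorem for this problem, due to Lau and Tay, is a first-order statement about a window-limited rule under an ordering condition on the divergences. That rule is shown to miss the optimal delay by a factor of up to two, even when the condition holds.
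\end{abstract}

\section{Introduction}\label{sec:intro}

In quickest change detection (QCD), observations arrive one at a time, their distribution changes at an unknown point, and an alarm should follow soon after. False alarms are controlled through the average run length (ARL). For a single change between two known distributions, the theory is essentially complete. Page's CuSum test \cite{page54} is optimal for Lorden's criterion \cite{lorden71,moustakides86}, and the Shiryaev-Roberts (SR) statistic \cite{shiryaev63,roberts66} gives nearly optimal rules for Pollak's criterion \cite{pollak85}. In both cases, the least delay at ARL $\gamma$ is $\log\gamma$ divided by a Kullback-Leibler (KL) divergence, plus a bounded term.

Some changes should not trigger an alarm. The vibration of a bearing changes when the bearing fails, but it also changes with the motor load. Lau and Tay \cite{lautay} modeled this situation with a critical change and a nuisance change that may occur in either order. The distribution moves from $f$ to $g$ under the critical change alone, to $f_n$ under the nuisance change alone, and to $g_n$ once both have occurred. In this paper, we find the optimal delay in their model to the same precision as in the classical problem.

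\subsection{Related Work}

Three groups of papers are relevant. The first considers changes that must be ignored. In \cite{lautay}, the authors proposed the window-limited simplified generalized likelihood ratio (W-SGLR) stopping time. Their main result \cite[Theorem~3]{lautay} states that it has ARL at least $e^b/2$ and Lorden delay at most $(1+o(1))b/I$ at threshold $b$, where
\begin{align}\label{I}
I=\min\{\KLD{g}{f},\ \KLD{g}{f_n},\ \KLD{g_n}{f},\ \KLD{g_n}{f_n}\}.
\end{align}
It also states first-order optimality under a fourth-moment condition and the ordering condition
\begin{align}\label{order}
\KLD{g}{f_n}>I_P:=\min\{\KLD{g}{f},\ \KLD{g_n}{f},\ \KLD{g_n}{f_n}\}.
\end{align}
In \cite{chen24}, the authors studied the variant in which only one of the two changes occurs. Their recursive S-CuSum and J-CuSum rules have no ordering condition, but the delay bound is of first order and equals $\log\gamma/\KLD{g}{f}+\log\gamma/\KLD{g}{f_n}$.

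The second group considers transient post-change phases. The weighted dynamic CuSum test of \cite{zou19} is first-order optimal when the pre-change distribution is fixed and known. We borrow from it the geometric weighting of the duration of a phase, including the choice of $1/b$ as the geometric parameter.

The third group considers composite hypotheses. Second-order optimality for finitely many post-change alternatives is studied in \cite{fellouris16}. Iterated logarithms are known to appear in sequential tests against a continuous family \cite{pollak78}. In \cite{saha26}, first-order optimal detectors are obtained by minimizing over i.i.d.\ null distributions. None of these papers allows the null distribution to change in time.

Two further ingredients of our rule have precedents. Using one statistic to reset another appears in J-CuSum and in the Adaptive Matrix CuSum \cite{warner22}. Giving an SR statistic a head start appears in \cite{tpp12}.

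\subsection{Our Contributions}

\begin{enumerate}
\item We propose the tracking SR (T-SR) stopping time, whose memory and work per sample do not depend on $\gamma$.
\item We prove that it is optimal to within $O(1)$ for both Lorden's and Pollak's criteria, without condition \eqref{order}. First-order optimality needs no moments beyond the KL divergences.
\item We identify exactly when the optimal delay contains a $\log\log\gamma$ term, and when the two criteria differ at first order.
\item We show that the delay bound in \cite[Theorem~3]{lautay} fails for W-SGLR in the Gaussian model used there, and we solve the problem of \cite{chen24} to within $O(1)$.
\end{enumerate}

Section~\ref{sec:problem} gives the model and the assumptions. Section~\ref{sec:teststats} defines the T-SR stopping time and establishes the main result, Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains examples and comparisons, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

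\emph{Notations:} All densities are taken with respect to one $\sigma$-finite measure, and a density is identified with its distribution. We write $f_n\ll f$ for absolute continuity, $\KLD{\cdot}{\cdot}$ for the KL divergence, and $\calF_t$ for $\sigma(X_1,\ldots,X_t)$. The affinity of densities $p$ and $u$ is $\int\sqrt{pu}$, which is less than one if $p\neq u$. A likelihood ratio is set to zero where its denominator vanishes. Constants $K,K_1,\ldots$ and those implicit in $O(\cdot)$ depend only on the densities.

\section{Problem Formulation}\label{sec:problem}

Let $\nu_n,\nu_c\in\Nat\cup\{\infty\}$ be the nuisance and critical change points. Under $\P_{\nu_n,\nu_c}$, the observations $X_1,X_2,\ldots$ are independent and
\begin{align*}
X_t\sim\begin{cases}
f & \text{if } t<\min\{\nu_n,\nu_c\},\\
f_n & \text{if } \nu_n\leq t<\nu_c,\\
g & \text{if } \nu_c\leq t<\nu_n,\\
g_n & \text{if } t\geq\max\{\nu_n,\nu_c\}.
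\end{cases}
\end{align*}
For a stopping time $\tau$, define
\begin{align*}
\ARL(\tau)&=\inf_{\nu_n}\E_{\nu_n,\infty}[\tau],\\
\WADD(\tau)&=\sup_{\nu_n}\sup_{\nu_c<\infty}\esssup\E_{\nu_n,\nu_c}[(\tau-\nu_c+1)^+\mid\calF_{\nu_c-1}],\\
\CADD(\tau)&=\sup_{\nu_n}\sup_{\nu_c<\infty}\E_{\nu_n,\nu_c}[\tau-\nu_c+1\mid\tau\geq\nu_c],
\end{align*}
where conditioning events of probability zero are omitted. The first two quantities are those of \cite{lautay}. The third is Pollak's criterion, and $\CADD\leq\WADD$. We seek
\begin{align*}
\mathsf{W}(\gamma)=\inf_{\ARL(\tau)\geq\gamma}\WADD(\tau),\qquad
\mathsf{C}(\gamma)=\inf_{\ARL(\tau)\geq\gamma}\CADD(\tau).
\end{align*}
Write $f_0=f$ and $f_1=f_n$. For $r\in\{0,1\}$, let
\begin{align*}
a_r=\KLD{g}{f_r},\qquad c_r=\KLD{g_n}{f_r},\qquad I_r=\min\{a_r,c_r\}.
\end{align*}

\begin{Assumption}\label{as:kl}
We have $f\neq f_n$, and $a_0,a_1,c_0,c_1$ are positive and finite.
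\end{Assumption}

\begin{Assumption}\label{as:var}
For $r\in\{0,1\}$, the variance of $\log(g/f_r)$ under $g$ and the variance of $\log(g_n/f_r)$ under $g_n$ are finite and nonzero.
\end{Assumption}

Assumption~\ref{as:kl} is in force throughout. Assumption~\ref{as:var} is needed only for the second-order statements. The variances are automatically nonzero when the densities have a common support.

Let $\kappa_r=1$ if $a_r=c_r$ and $g\neq g_n$, and $\kappa_r=0$ otherwise. The optimal delays will be expressed through
\begin{align}
\Delta_r(x)&=\frac{x+\kappa_r\log x}{I_r},\qquad
\Delta_P(x)=\max\Big\{\Delta_0(x),\frac{x}{c_1}\Big\},\label{DeltaP}\\
\Delta_L(x)&=\begin{cases}\max\{\Delta_0(x),\Delta_1(x)\}&\text{if } f_n\ll f,\\ \Delta_P(x)&\text{otherwise.}\end{cases}\label{DeltaL}
\end{align}

\section{Test Statistic and Its Optimality}\label{sec:teststats}

A stopping time has to rule out both $f$ and $f_n$. However, it needs strong evidence only against the one that was in force when the suspected critical change began. We therefore track the nuisance state, run an SR statistic against each state, and give a large head start to the statistic for the state that the tracker rejects.

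Fix a threshold $b>1$ and put $h=b-\sqrt b$. The tracker starts at $C_0=0$. If $f_n\ll f$, it is the CuSum statistic
\begin{align*}
C_t=\Big(C_{t-1}+\log\frac{f_n(X_t)}{f(X_t)}\Big)^+.
\end{align*}
Otherwise, $C_t=\infty$ if $f(X_i)=0$ for some $i\leq t$, and $C_t=0$ if not. The estimated nuisance state $J_t$ and the head starts $w_{r,t}$ are
\begin{align*}
J_t=\mathbf 1_{\{C_{t-1}\geq h\}},\qquad
w_{r,t}=\begin{cases}1&\text{if } J_t=r,\\ e^h&\text{if } J_t\neq r.\end{cases}
\end{align*}
Let $q_r=1-e^{-(a_r-c_r)}$ if $a_r>c_r$, and $q_r=1/b$ otherwise. Starting from $A_{r,0}=B_{r,0}=0$, we compute
\begin{align}
A_{r,t}&=\big((1-q_r)\widetilde A_{r,t-1}+w_{r,t}\big)\frac{g(X_t)}{f_r(X_t)},\label{recA}\\
B_{r,t}&=\big(q_r\widetilde A_{r,t-1}+\widetilde B_{r,t-1}+w_{r,t}\big)\frac{g_n(X_t)}{f_r(X_t)},\label{recB}
\end{align}
where $\widetilde A_{0,t}=A_{0,t}$, $\widetilde B_{0,t}=B_{0,t}$, and
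\begin{align}\label{cap}
\widetilde A_{1,t}=\min\{A_{1,t},e^hA_{0,t}\},\qquad \widetilde B_{1,t}=\min\{B_{1,t},e^hB_{0,t}\}.
\end{align}
With $R_{r,t}=A_{r,t}+B_{r,t}$, the T-SR stopping time is
\begin{align*}
\tauT(b)=\inf\{t\geq1:\ \min\{R_{0,t},R_{1,t}\}\geq e^b\}.
\end{align*}

The term $q_r\widetilde A_{r,t-1}$ in \eqref{recB} carries evidence gathered under $g$ across a later nuisance change. The caps \eqref{cap} prevent evidence against $f_n$ from building up while the data follow $f$.

\subsection{False Alarms and Detection Delay}

Let $\rho$ be the largest of $\int\sqrt{fg}$, $\int\sqrt{fg_n}$, $\int\sqrt{ff_n}$ and, in the case $f_n\not\ll f$ only, $\int_{\{f>0\}}f_n$. Then $0<\rho<1$. Put $\alpha=2/(1-\rho)$.

\begin{Lemma}\label{lem:fa}
Let $\epsilon_b=\alpha^3e^{-\sqrt b/2}+\frac{\alpha}{2}(b+4)e^{-\sqrt b}$. For every $\nu_n$ and $N\geq0$,
\begin{align*}
\P_{\nu_n,\infty}(\tauT(b)\leq N)\leq4Ne^{-b}+\epsilon_b.
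\end{align*}
Consequently, $\ARL(\tauT(b))\geq(1-\epsilon_b)^2e^b/8$ whenever $\epsilon_b<1$.
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:fa}.\end{IEEEproof}

Pollak's criterion conditions on the absence of an earlier alarm. The next lemma shows that the tracker remains reliable under this conditioning, uniformly in time.

\begin{Lemma}\label{lem:survive}
If $e^{b/2}\geq4\alpha^4$, then $\P_{\infty,\infty}(J_t=1\mid\tauT(b)\geq t)\leq2\alpha e^{-h/2}$ for all $t\geq1$.
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:fa}.\end{IEEEproof}

The delay is governed by the estimated state at the critical change point, whether or not the estimate is correct.

\begin{Proposition}\label{prop:delay}
There is a function $\mathcal E(b)=o(b)$ such that, for all large $b$, all $\nu_n$ and all $\nu_c<\infty$, almost surely on $\{J_{\nu_c}=r\}$,
\begin{align*}
\E_{\nu_n,\nu_c}[(\tauT(b)-\nu_c+1)^+\mid\calF_{\nu_c-1}]\leq
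\begin{cases}\Delta_r(b)+\mathcal E(b)&\text{if }\nu_n>\nu_c,\\ b/c_r+\mathcal E(b)&\text{if }\nu_n\leq\nu_c.\end{cases}
\end{align*}
Under Assumption~\ref{as:var}, we may take $\mathcal E(b)=O(1)$.
\end{Proposition}
\begin{IEEEproof}See Appendix~\ref{app:delay}.\end{IEEEproof}

\subsection{Lower Bounds and Asymptotic Optimality}

We first give a lower bound for a fixed pre-change density. Part (i) is classical in substance \cite{pollak85,moustakides86}, and we obtain it in the course of proving part (ii). Part (ii) reflects the fact that there are of the order of $\log\gamma$ distinguishable durations of the first post-change phase, all equally hard to detect.

\begin{Lemma}\label{lem:lower}
Let $p,u,v$ be densities with $\KLD{u}{p}=\KLD{v}{p}=I_*\in(0,\infty)$. For $\theta=(k,j)$ with $1\leq k\leq j$, let $\P_\theta$ make the observations independent, with density $p$ for $t<k$, $u$ for $k\leq t<j$, and $v$ for $t\geq j$. Let $\P_p$ make them i.i.d.\ with density $p$. Suppose that $\E_p[\tau]\geq\gamma$ and
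\begin{align}\label{hyp}
\E_\theta[(\tau-k+1)^+]\leq d\,\P_p(\tau\geq k)\quad\text{for all }\theta.
\end{align}
Then, as $\gamma\to\infty$ and uniformly in $\tau$,
\begin{itemize}
\item[(i)] $I_*d\geq\log\gamma-O(1)$;
\item[(ii)] $I_*d\geq\log\gamma+\log\log\gamma-O(1)$, provided that $u\neq v$ and $\log(u/p)$ has finite variance under $u$.
\end{itemize}
\end{Lemma}
\begin{IEEEproof}See Appendix~\ref{app:lower}.\end{IEEEproof}

We can now state the main result.

\begin{Theorem}\label{thm:main}
Suppose that Assumption~\ref{as:kl} holds, and let $\tau_\gamma=\tauT(\log(9\gamma))$. Then $\ARL(\tau_\gamma)\geq\gamma$ for all large $\gamma$, and as $\gamma\to\infty$,
\begin{align*}
\WADD(\tau_\gamma)\sim\mathsf W(\gamma)\sim\Delta_L(\log\gamma),\qquad
\CADD(\tau_\gamma)\sim\mathsf C(\gamma)\sim\Delta_P(\log\gamma).
\end{align*}
If Assumption~\ref{as:var} also holds, then
\begin{align*}
\mathsf W(\gamma)&=\Delta_L(\log\gamma)+O(1),&\WADD(\tau_\gamma)&=\mathsf W(\gamma)+O(1),\\
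\mathsf C(\gamma)&=\Delta_P(\log\gamma)+O(1),&\CADD(\tau_\gamma)&=\mathsf C(\gamma)+O(1).
\end{align*}
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

When $f_n\ll f$, the second-order expansions read
\begin{align*}
\mathsf W(\gamma)=\frac{\log\gamma+\kappa\log\log\gamma}{I}+O(1),\qquad
\mathsf C(\gamma)=\frac{\log\gamma+\kappa_P\log\log\gamma}{I_P}+O(1),
\end{align*}
with $I$ and $I_P$ as in \eqref{I} and \eqref{order}. Here $\kappa=1$ exactly when $g\neq g_n$ and $a_r=c_r=I$ for some $r$. Likewise, $\kappa_P=1$ exactly when $g\neq g_n$ and $a_0=c_0=I_P$. Otherwise these coefficients are zero.

In this case, the two criteria agree to first order if and only if $\KLD{g}{f_n}\geq I_P$. This is \eqref{order} with equality allowed. The divergence $\KLD{g}{f_n}$ enters Lorden's criterion because the worst pre-change history may imitate a nuisance change that did not occur.

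\section{Examples and Comparisons}\label{sec:examples}

\subsection{The W-SGLR Stopping Time}

Following \cite{lautay}, let
\begin{align*}
\Lambda(k,t)=\frac{\prod_{i=k}^tg(X_i)}{\max_{k\leq j\leq t+1}\prod_{i=k}^{j-1}f(X_i)\prod_{i=j}^tf_n(X_i)},
\end{align*}
and define $\Lambda_n(k,t)$ with $g_n$ in place of $g$. The rule $\tauW(b)$ stops at the first $t$ for which $\max\{\Lambda(k,t),\Lambda_n(k,t)\}\geq e^b$ for some $k\in[t-m_b,t]$. The window satisfies $\liminf m_b/b>1/I$.

Consider the model of \cite[Lemma~3]{lautay}:
\begin{align}\label{gauss}
f=\calN(\mu_0,\sigma_0^2),\quad f_n=\calN(\mu_1,\sigma_0^2),\quad g=\calN(\mu_0,\sigma_1^2),\quad g_n=\calN(\mu_1,\sigma_1^2),
\end{align}
with $\mu_0\neq\mu_1$ and $\sigma_0\neq\sigma_1$. Here $a_0=c_1=I<a_1=c_0$, and all the assumptions of \cite[Theorem~3]{lautay} hold. By Theorem~\ref{thm:main}, $\mathsf W(\gamma)=I^{-1}\log\gamma+O(1)$.

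\begin{Proposition}\label{prop:wsglr}
In the model \eqref{gauss}, let $\delta=(\mu_1-\mu_0)^2/(2\sigma_1^2)$. As $b\to\infty$,
\begin{align*}
\WADD(\tauW(b))\geq\frac{(2-o(1))\,b}{I+(I-\delta)^+},\qquad \log\ARL(\tauW(b))\leq(1+o(1))b.
\end{align*}
\end{Proposition}
\begin{IEEEproof}See Appendix~\ref{app:wsglr}.\end{IEEEproof}

Thus W-SGLR is not first-order optimal for any member of \eqref{gauss}. When $\delta\geq I$, its delay is asymptotically at least twice the optimum. The loss occurs when the nuisance change falls inside the detection period, so that neither numerator fits the data. In \cite{lautay}, the step that fails is Lemma~2. It asserts a growth rate of at least $I$ for $\log\Lambda$ across such a change, whereas the rate under $g_n$ in this model is $I-\delta$.

\subsection{Two Further Gaussian Models}

Let $f=\calN(0,1)$, $f_n=\calN(2,5)$, $g=\calN(3,10)$ and $g_n=\calN(5,10)$. This model violates \eqref{order} and is examined numerically in \cite{lautay}. We have $I=a_1\approx0.253$ and $I_P=c_1\approx1.053$. Hence $\mathsf W(\gamma)=a_1^{-1}\log\gamma+O(1)$ and $\mathsf C(\gamma)=c_1^{-1}\log\gamma+O(1)$, which differ by a factor of more than four.

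Next, let $f=\calN(0,1)$, $f_n=\calN(3,1)$, $g=\calN(1,1)$ and $g_n=\calN(-1,1)$. Then $a_0=c_0=1/2$, $a_1=2$ and $c_1=8$. Both optimal delays equal $2\log\gamma+2\log\log\gamma+O(1)$.

\subsection{Confusing Changes}

The problem of \cite{chen24} has the same ARL constraint as ours, but measures the delay only at $\nu_n=\infty$. Since $g_n$ then plays no role, we set $g_n=g$.

\begin{Corollary}\label{cor:confusing}
Suppose that $g_n=g$, that Assumptions~\ref{as:kl} and~\ref{as:var} hold, and that the suprema defining the delays are restricted to $\nu_n=\infty$. The optimal Pollak delay is
\begin{align*}
\frac{\log\gamma}{\KLD{g}{f}}+O(1).
\end{align*}
If $f_n\ll f$, the optimal Lorden delay is
\begin{align*}
\frac{\log\gamma}{\min\{\KLD{g}{f},\KLD{g}{f_n}\}}+O(1).
\end{align*}
The stopping time $\tau_\gamma$ attains both.
\end{Corollary}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

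Theorem~1 in the arXiv version of \cite{chen24} states the second of these rates as a lower bound for Pollak's criterion. By Corollary~\ref{cor:confusing}, that bound cannot hold when $\KLD{g}{f_n}<\KLD{g}{f}$, although it is the correct rate for Lorden's criterion when $f_n\ll f$.

\section{Discussions and Conclusions}\label{sec:conclusion}

We have determined the minimax delay of QCD under a nuisance change up to a bounded term, and given one recursive stopping time that attains it under both standard criteria. The results are asymptotic. We have not optimized the constants or studied the performance at moderate $\gamma$.

The T-SR rule accepts a one-time false alarm probability of at most $\epsilon_b$ around the nuisance change. This probability tends to zero, but more slowly than $1/\gamma$. The stronger constraint that a false alarm by time $N$ has probability at most $N/\gamma$ for every $N$, considered for i.i.d.\ models in \cite{ramdas26}, defines a different problem, which we have not solved. Repeated nuisance changes and unknown post-change parameters are other directions for future work.

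\appendices

\section{Proofs of Lemmas~\ref{lem:fa} and~\ref{lem:survive}}\label{app:fa}

Write $\tau=\tauT(b)$. We first record three properties of the tracker:
\begin{align}
\P_{\infty,\infty}(J_t=1)&\leq e^{-h},\label{T1}\\
\E_{\infty,\infty}[e^{C_t/2}\mid\calF_{t-1}]&\leq1+\rho e^{C_{t-1}/2},\label{T2}\\
\P_{\nu_n,\infty}(J_{\nu_n+l}=0)&\leq e^{h/2}\rho^l\qquad(\nu_n<\infty,\ l\geq0).\label{T3}
\end{align}
Suppose that $f_n\ll f$. Then $e^{C_{t-1}}$ is the maximum of a likelihood ratio martingale run backward from time $t-1$, so Doob's inequality gives \eqref{T1}. The bound $e^{x^+}\leq1+e^x$ gives \eqref{T2}. For \eqref{T3}, note that $C_{\nu_n+l-1}\geq\sum_{i=\nu_n}^{\nu_n+l-1}\log(f_n/f)(X_i)$, and apply Chernoff's bound with exponent $1/2$.

Suppose instead that $f_n\not\ll f$. Then $C_t=0$ almost surely under $\P_{\infty,\infty}$, which gives \eqref{T1} and \eqref{T2}. The event in \eqref{T3} requires $l$ samples from $f_n$ to fall in $\{f>0\}$, and so has probability at most $\rho^l$.

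Next, define
\begin{align*}
\Phi_t=\sqrt{B_{0,t}}+\alpha\sqrt{A_{0,t}}+\alpha^2e^{C_t/2},
\end{align*}
so that $\Phi_t\geq\sqrt{R_{0,t}}$ and $\Phi_0=\alpha^2$. We have $w_{0,t}\leq e^{C_{t-1}}$. Subadditivity of the square root in \eqref{recA} and \eqref{recB}, together with \eqref{T2}, yields
\begin{align}
\E_{\infty,\infty}[\Phi_t\mid\calF_{t-1}]
&\leq\rho\sqrt{B_{0,t-1}}+\rho(1+\alpha)\sqrt{A_{0,t-1}}+\rho(1+\alpha+\alpha^2)e^{C_{t-1}/2}+\alpha^2\nonumber\\
&\leq(1-1/\alpha)\Phi_{t-1}+\alpha^2,\label{drift}
\end{align}
where the last step uses $\rho=1-2/\alpha$. By induction, $\E_{\infty,\infty}[\Phi_t]\leq\alpha^3$ for all $t$.

\subsection{Proof of Lemma~\ref{lem:fa}}

Suppose that $Y_t\geq0$ is adapted and $\E[Y_t\mid\calF_{t-1}]\leq Y_{t-1}+v_t$ for $t>s$, with $v_t\geq0$ predictable. Optional stopping gives
\begin{align}\label{maximal}
\P\Big(\max_{s<t\leq N}Y_t\geq e^b\,\Big|\,\calF_s\Big)\leq e^{-b}\Big(Y_s+\E\Big[\sum_{t=s+1}^Nv_t\,\Big|\,\calF_s\Big]\Big).
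\end{align}
We work under $\P_{\nu_n,\infty}$. For $t<\nu_n$, we have $\E[R_{0,t}\mid\calF_{t-1}]=R_{0,t-1}+2w_{0,t}$, and $\E[w_{0,t}]\leq2$ by \eqref{T1}. Hence
\begin{align}\label{before}
\P(\tau\leq\min\{N,\nu_n-1\})\leq4e^{-b}\min\{N,\nu_n-1\}.
\end{align}
This suffices if $N<\nu_n$, so let $\nu_n\leq N$. For $t\geq\nu_n$, the caps \eqref{cap} give
\begin{align*}
\E[R_{1,t}\mid\calF_{t-1}]\leq\min\{R_{1,t-1},e^hR_{0,t-1}\}+2w_{1,t}.
\end{align*}
Apply \eqref{maximal} with $s=\nu_n-1$, $Y_s=e^hR_{0,s}$, and $Y_t=R_{1,t}$ for $t>s$. A probability is at most one, and $w_{1,t}\leq1+e^h\mathbf 1_{\{J_t=0\}}$. Therefore
\begin{align}\label{after}
\P(\nu_n\leq\tau\leq N)\leq\E[\min\{1,e^{h-b}R_{0,s}\}]+2e^{-b}(N-s)+2e^{h-b}\sum_{l\geq0}\P(J_{\nu_n+l}=0).
\end{align}
Since $\min\{1,x\}\leq\sqrt x$, the first term is at most $e^{-\sqrt b/2}\E[\Phi_s]\leq\alpha^3e^{-\sqrt b/2}$. By \eqref{T3} and $\log(1/\rho)\geq1-\rho$, the sum is at most
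\begin{align*}
\sum_{l\geq0}\min\{1,e^{h/2}\rho^l\}\leq1+\frac{h/2+1}{1-\rho}\leq\frac{\alpha(b+4)}{4}.
\end{align*}
Adding \eqref{before} and \eqref{after} proves the first claim. The second follows from
\begin{align*}
\E[\tau]=\sum_{N\geq0}\P(\tau>N)\geq\int_0^\infty(1-\epsilon_b-4xe^{-b})^+\,\mathrm dx.
\end{align*}

\subsection{Proof of Lemma~\ref{lem:survive}}

We work under $\P_{\infty,\infty}$ and show by induction that $\P(\tau>t)>0$ and $\E[\Phi_t\mid\tau>t]\leq2\alpha^3$. This is clear for $t=0$. If it holds at $t-1$, then \eqref{drift} gives $\E[\Phi_t\mid\tau\geq t]\leq2\alpha^3-\alpha^2$. An alarm at time $t$ forces $\Phi_t\geq e^{b/2}$, so
\begin{align*}
\P(\tau=t\mid\tau\geq t)\leq2\alpha^3e^{-b/2}\leq\frac1{2\alpha}.
\end{align*}
It follows that $\E[\Phi_t\mid\tau>t]\leq(2\alpha^3-\alpha^2)/(1-1/(2\alpha))=2\alpha^3$, completing the induction. Finally, $J_t=1$ implies $\Phi_{t-1}\geq\alpha^2e^{h/2}$, and Markov's inequality proves the lemma.

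\section{Proof of Proposition~\ref{prop:delay}}\label{app:delay}

We use two known facts about a random walk $S_t$ with i.i.d.\ increments distributed as $\xi$. First, if $\E\xi>0$ and $\eta(x)=\inf\{t:S_t>x\}$, then Wald's identity and Lorden's overshoot inequality \cite{lorden70} give
\begin{align}\label{renewal}
\frac{x}{\E\xi}\leq\E[\eta(x)]\leq\frac{x}{\E\xi}+\frac{\E[(\xi^+)^2]}{(\E\xi)^2}\qquad(x\geq0).
\end{align}
The lower bound needs only a finite mean. Second, if $\xi$ is not almost surely constant, the Kolmogorov-Rogozin inequality \cite{rogozin61} gives
\begin{align}\label{rogozin}
\sup_x\P(x\leq S_t\leq x+y)\leq K_\xi\,y/\sqrt t\qquad(y\geq1,\ t\geq1).
\end{align}
The constant $K_\xi$ depends only on the law of $\xi$ and is unchanged when $\xi$ is shifted.

Condition on $\calF_{\nu_c-1}$, suppose that $J_{\nu_c}=r$ and that no alarm has been raised, and renumber time so that $\nu_c$ becomes $1$. Write $\tau$ for the renumbered stopping time. Let $m=(\nu_n-\nu_c)^+\in\{0,1,\ldots,\infty\}$, so that the first $m$ observations follow $g$ and the rest follow $g_n$. If $g=g_n$, we take $m=0$. All estimates below are uniform in $m$ and in the past.

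For $s\in\{0,1\}$, put
\begin{align*}
\xi_{s,i}=\begin{cases}\log(g/f_s)(X_i)+\log(1-q_s)&\text{if }i\leq m,\\ \log(g_n/f_s)(X_i)&\text{if }i>m,\end{cases}
\qquad L_{s,t}=\sum_{i=1}^t\xi_{s,i}.
\end{align*}
The means in the two phases are $a_s'=a_s+\log(1-q_s)$ and $c_s$. By the choice of $q_s$, for large $b$,
\begin{align}\label{means}
q_s\geq1/b,\qquad I_s-2/b\leq a_s'\leq I_s\leq c_s.
\end{align}
Let $\ell_{s,t}=\log(1/q_s)$ if $t>m\geq1$, and $\ell_{s,t}=0$ otherwise. Finally, let
\begin{align*}
M_t=\min_{0\leq j\leq t}(L_{0,j}+L_{1,t}-L_{1,j})\leq\min\{L_{0,t},L_{1,t}\}.
\end{align*}

\subsection{Reduction to One Random Walk}

Let $Z_{s,t}=A_{s,t}$ for $t\leq m$ and $Z_{s,t}=B_{s,t}$ for $t>m$. Dropping nonnegative terms in \eqref{recA} and \eqref{recB} gives $Z_{s,1}\geq w_{s,1}e^{\xi_{s,1}}$. For $t\geq2$, it gives
\begin{align*}
Z_{0,t}\geq q_0^{\mathbf 1_{\{t=m+1\}}}Z_{0,t-1}e^{\xi_{0,t}},\qquad
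Z_{1,t}\geq q_1^{\mathbf 1_{\{t=m+1\}}}\min\{Z_{1,t-1},e^hZ_{0,t-1}\}e^{\xi_{1,t}}.
\end{align*}
When these inequalities are iterated, each resulting product contains at most one factor $q_0$ or $q_1$. Hence
\begin{align*}
\log R_{0,t}&\geq\log w_{0,1}+L_{0,t}-\ell_{0,t},\\
\log R_{1,t}&\geq\min\{\log w_{1,1}+L_{1,t}-\ell_{1,t},\ \log w_{0,1}+h+M_t-\log b\}.
\end{align*}
Since $w_{r,1}=1$ and $w_{1-r,1}=e^h$, we obtain
\begin{align}\label{reduction}
\log\min\{R_{0,t},R_{1,t}\}\geq\min\{L_{r,t}-\ell_{r,t},\ h+M_t-\log b\}.
\end{align}
Let $T=\inf\{t:L_{r,t}-\ell_{r,t}>b\}$. Let $\sigma(x)=\sup\{t\geq1:M_t<x\}$, with $\sup\emptyset=0$, and put $\sigma_1=\sigma(\sqrt b+\log b)$ and $\sigma_2=\sigma(b+\log b)$. By \eqref{reduction}, we have $\tau\leq T$ on $\{T>\sigma_1\}$, and $\tau\leq\sigma_2+1$ always. Thus
\begin{align}\label{split}
\tau\leq T+(\sigma_2+1)\mathbf 1_{\{T\leq\sigma_1\}}.
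\end{align}

For large $b$, each $\xi_{s,i}$ is bounded below by its log likelihood ratio shifted to have mean $I/2$. There are four such shifted variables $\zeta$, and their laws do not depend on $b$. For each of them, $\lambda\mapsto\E[e^{-\lambda\zeta}]$ is finite on $[0,1]$ and has right derivative $-I/2$ at zero. So there are $\lambda>0$ and $\beta<1$ with $\E[e^{-\lambda\xi_{s,i}}]\leq\beta$ for all $s$ and $i$.

A union bound over $j$ now gives $\P(M_t<x)\leq(t+1)e^{\lambda x}\beta^t$. Summing over $t$, we get $\P(\sigma(x)\geq t)\leq K_1e^{\lambda x}\beta_1^t$ for some $\beta_1<1$. We can therefore fix $K$ such that
\begin{align*}
\P(\sigma_1>K\sqrt b)=O(1/b),\qquad \E[(\sigma_2+1-Kb)^+]=O(1).
\end{align*}
Substituting into \eqref{split},
\begin{align*}
\E[\tau]\leq\E[T]+Kb\,\P\Big(\max_{t\leq K\sqrt b}L_{r,t}>b\Big)+O(1).
\end{align*}
The last probability is $O(b^{-1/2})$, by Markov's inequality applied to $\sum_{i\leq K\sqrt b}\xi_{r,i}^+$. Under Assumption~\ref{as:var}, it is $O(b^{-3/2})$ by Kolmogorov's inequality. Thus $\E[\tau]\leq\E[T]+O(\sqrt b)$ in general, and $\E[\tau]\leq\E[T]+O(1)$ under Assumption~\ref{as:var}.

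\subsection{The Expected Passage Time}

Suppose first that Assumption~\ref{as:var} holds. If $m=0$, then \eqref{renewal} gives $\E[T]\leq b/c_r+O(1)$, which is also at most $\Delta_r(b)+O(1)$.

Let $m\geq1$. Continue the first-phase walk beyond time $m$ with independent increments, and let $\eta$ be its first passage time above $b$. By \eqref{renewal} and \eqref{means}, $\E[\eta]\leq b/I_r+O(1)$. If $m=\infty$, then $T=\eta$ and we are done.

For finite $m$, we have $T=\eta$ on $\{\eta\leq m\}$. On $\{\eta>m\}$, put $U=b-L_{r,m}\geq0$. On this event, \eqref{renewal} gives
\begin{align}\label{twophase}
\E[\eta-m\mid\calF_m]\geq\frac{U}{a_r'},\qquad
\E[T-m\mid\calF_m]\leq\frac{U+\log(1/q_r)}{c_r}+O(1).
\end{align}
It follows that
\begin{align*}
\E[T]\leq\frac b{I_r}+O(1)+\E\big[V\mathbf 1_{\{\eta>m\}}\big],\qquad
V=\frac{\log(1/q_r)}{c_r}-U\Big(\frac1{a_r'}-\frac1{c_r}\Big).
\end{align*}
There are three cases.
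\begin{enumerate}
\item If $a_r>c_r$, then $a_r'=c_r$ and $q_r$ is constant, so $V=O(1)$.
\item If $a_r=c_r$, then $V\leq(\log b)/I_r$ on $\{\eta>m\}$. Here $\kappa_r=1$, because $m\geq1$ implies $g\neq g_n$.
\item If $a_r<c_r$, then on $\{\eta>m\}$ we have $V\leq(\log b)/c_r$, and $V>0$ only if $b-K_2\log b\leq L_{r,m}\leq b$. When $m\leq b/(2a_r)$, this event has probability $O(1/b)$ by Chebyshev's inequality. When $m>b/(2a_r)$, it has probability $O(b^{-1/2}\log b)$ by \eqref{rogozin}. So $\E[V\mathbf 1_{\{\eta>m\}}]\leq o(1)$.
\end{enumerate}
In each case, $\E[T]\leq\Delta_r(b)+O(1)$.

Now drop Assumption~\ref{as:var} and fix $\epsilon>0$. Choose $K_\epsilon$ so that truncating the increments from above at $K_\epsilon$ divides their means by at most $1+\epsilon$, for all large $b$. Wald's identity for the truncated walk replaces the upper bound in \eqref{renewal} by $(1+\epsilon)(x+K_\epsilon)/\E\xi$. This settles $m=0$ and $m=\infty$. For other $m$, use this bound in \eqref{twophase}, together with $a_r'\leq c_r$, to get
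\begin{align*}
\E[T]\leq(1+\epsilon)\Big(\E[\eta]+\frac{\log b+K_\epsilon}{c_r}\Big)\leq(1+\epsilon)^2\frac b{I_r}+o(b).
\end{align*}
Since $\epsilon$ is arbitrary, the proposition follows.

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

Truncating $\tau$ at a large constant preserves \eqref{hyp}. We may therefore assume that $\tau$ is bounded and $\Gamma=\E_p[\tau]\geq\gamma/2$. Take $N=1$ for part (i), and $N=\lfloor(\log\gamma)/(4I_*)\rfloor$ for part (ii). Let
\begin{align*}
\Theta=\{(k,j):k\geq1,\ k\leq j<k+N\},
\end{align*}
and let $\Lambda_\theta(t)$ be the likelihood ratio of $\P_\theta$ to $\P_p$ on $\calF_t$. We have $\P_\theta(\tau\geq k)=\P_p(\tau\geq k)$ and $\sum_{\theta\in\Theta}\P_p(\tau\geq k)=N\Gamma$. Hence
\begin{align*}
\mathbb Q(\{\theta\}\times E)=\frac{\P_\theta(E\cap\{\tau\geq k\})}{N\Gamma}
\end{align*}
defines a probability measure on pairs consisting of a parameter and a sample path. Both post-change phases have mean log likelihood ratio $I_*$, so Wald's identity and \eqref{hyp} give
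\begin{align}\label{wald}
\E_{\mathbb Q}[\log\Lambda_\theta(\tau)]=I_*\E_{\mathbb Q}[\tau-k+1]\leq I_*d.
\end{align}

Write $\theta'=(k',j')$, and define
\begin{align*}
Y_\theta=\begin{cases}\Lambda_\theta(\tau)\Big/\sum_{\theta'\in\Theta:\,j'\leq\tau}\Lambda_{\theta'}(\tau)&\text{if }\tau\geq j,\\ N^{-2}&\text{if }k\leq\tau<j,\\ 0&\text{if }\tau<k.\end{cases}
\end{align*}
At most $N^2$ parameters satisfy $k\leq\tau<j$, so $\sum_\theta Y_\theta\leq2$. By a change of measure,
\begin{align*}
\E_{\mathbb Q}\Big[\frac{N\Gamma\,Y_\theta}{\Lambda_\theta(\tau)}\Big]\leq\sum_{\theta\in\Theta}\E_p[Y_\theta]\leq2.
\end{align*}
Jensen's inequality and \eqref{wald} yield
\begin{align}\label{key}
I_*d\geq\log(N\Gamma/2)-\E_{\mathbb Q}[\log(1/Y_\theta)].
\end{align}
It remains to show that the last expectation is $O(1)$. We treat the events $\{\tau\geq j\}$ and $\{\tau<j\}$ separately.

\emph{The event $\{\tau\geq j\}$.} Let $\rho_*<1$ be the largest affinity between two distinct densities among $p,u,v$. The densities prescribed by $\theta,\theta'\in\Theta$ can differ only at times in $[\min\{k,k'\},\max\{j,j'\})$. They do differ at each time in $[\min\{k,k'\},\max\{k,k'\})$, where exactly one of them is $p$. They also differ at each time in $[\min\{j,j'\},\max\{j,j'\})$, where exactly one of them is $v$. The latter uses $u\neq v$ only when $N>1$. So they differ at no fewer than $(|k-k'|+|j-j'|)/2$ times.

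On $\{\tau\geq\max\{j,j'\}\}$, the ratio $\Lambda_{\theta'}(\tau)/\Lambda_\theta(\tau)$ is a product over this fixed set of times. That product is independent of the larger event $\{\tau\geq\min\{k,k'\}\}$, which has the same probability under $\P_\theta$ and $\P_p$. Therefore
\begin{align*}
\E_\theta\bigg[\sqrt{\frac{\Lambda_{\theta'}(\tau)}{\Lambda_\theta(\tau)}}\,\mathbf 1_{\{\tau\geq\max\{j,j'\}\}}\bigg]
\leq\rho_*^{(|k-k'|+|j-j'|)/2}\big(\P_p(\tau\geq k)+\P_p(\tau\geq k')\big).
\end{align*}
Use $\log\sum_ix_i\leq\sum_i\sqrt{x_i}$, sum over $\theta$ and $\theta'$, and divide by $N\Gamma$. By symmetry between $\theta$ and $\theta'$,
\begin{align*}
\E_{\mathbb Q}\big[\log(1/Y_\theta)\mathbf 1_{\{\tau\geq j\}}\big]\leq2\sum_{x,y\in\mathbb Z}\rho_*^{(|x|+|y|)/2}<\infty.
\end{align*}

\emph{The event $\{\tau<j\}$.} This event has $\mathbb Q$-probability zero when $N=1$, which proves (i). For (ii), let $\varsigma^2$ be the variance of $\log(u/p)$ under $u$. Split the event according to whether $\Lambda_\theta(\tau)\leq\sqrt\gamma$. If so, we change measure. If not, a walk of fewer than $N$ steps, independent of $\calF_{k-1}$ and with mean at most $(\log\gamma)/4$, has exceeded $(\log\gamma)/2$. Kolmogorov's inequality then gives
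\begin{align*}
\P_\theta(k\leq\tau<j)\leq\sqrt\gamma\,\P_p(k\leq\tau<k+N)+\frac{16N\varsigma^2}{(\log\gamma)^2}\P_p(\tau\geq k).
\end{align*}
Since $\sum_k\P_p(k\leq\tau<k+N)\leq N$, we obtain
\begin{align*}
\mathbb Q(\tau<j)\leq\frac{N\sqrt\gamma}{\Gamma}+\frac{16N\varsigma^2}{(\log\gamma)^2}=O(1/\log\gamma).
\end{align*}
This event contributes $2\log N\cdot\mathbb Q(\tau<j)=o(1)$ to the expectation in \eqref{key}. As $\log N=\log\log\gamma+O(1)$, part (ii) follows.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:confusing}}\label{app:main}

\subsection{Upper Bounds}

Let $b=\log(9\gamma)$. Since $\epsilon_b\to0$, Lemma~\ref{lem:fa} gives $\ARL(\tau_\gamma)\geq\gamma$ for large $\gamma$. Replacing $b$ by $\log\gamma$ changes each function in \eqref{DeltaP} and \eqref{DeltaL} by $O(1)$.

If $\nu_n\leq\nu_c$, Proposition~\ref{prop:delay} bounds the conditional delay given any past by $\max\{b/c_0,b/c_1\}+\mathcal E(b)$. This is at most $\Delta_P(b)+\mathcal E(b)$, and $\Delta_P(b)\leq\Delta_L(b)$.

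If $\nu_n>\nu_c$, the observations before $\nu_c$ are i.i.d.\ with density $f$. The conditional delay given the past is at most $\max\{\Delta_0(b),\Delta_1(b)\}+\mathcal E(b)$. When $f_n\not\ll f$, we have $J_{\nu_c}=0$ almost surely, and the bound improves to $\Delta_0(b)+\mathcal E(b)$. Hence $\WADD(\tau_\gamma)\leq\Delta_L(b)+\mathcal E(b)$.

Still with $\nu_n>\nu_c$, Lemma~\ref{lem:survive} gives
\begin{align}\label{pollakupper}
\E_{\nu_n,\nu_c}[\tau_\gamma-\nu_c+1\mid\tau_\gamma\geq\nu_c]\leq\Delta_0(b)+\mathcal E(b)+2\alpha e^{-h/2}\Delta_1(b).
\end{align}
The last term is $o(1)$, so $\CADD(\tau_\gamma)\leq\Delta_P(b)+\mathcal E(b)+o(1)$.

\subsection{Lower Bounds}

Let $\ARL(\tau)\geq\gamma$. Taking $\nu_n=\infty$ and $\nu_n=1$ shows that $\E_p[\tau]\geq\gamma$ for both $p=f$ and $p=f_n$. We apply Lemma~\ref{lem:lower} with $d=\CADD(\tau)$ and $\nu_c=k$. Condition \eqref{hyp} holds in each of the following cases:
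\begin{enumerate}
\item $(p,u,v)=(f,g,g)$, by taking $\nu_n=\infty$;
\item $(p,u,v)=(f,g_n,g_n)$, by taking $\nu_n=k$;
\item $(p,u,v)=(f_n,g_n,g_n)$, by taking $\nu_n=1$;
\item $(p,u,v)=(f,g,g_n)$ when $\kappa_0=1$, by taking $\nu_n=j$.
\end{enumerate}
The first three cases give $\CADD(\tau)\geq I_P^{-1}\log\gamma-O(1)$. Under Assumption~\ref{as:var}, the fourth improves this to $\CADD(\tau)\geq\Delta_P(\log\gamma)-O(1)$. The same bounds hold for $\WADD(\tau)$, which completes the case $f_n\not\ll f$.

Now let $f_n\ll f$, and fix $k\leq j\leq\infty$ with $k$ finite. Let $\varphi(x_1,\ldots,x_{k-1})$ be the expectation of $(\tau-k+1)^+$ when the first $k-1$ observations are held fixed and the later ones follow $g$ before time $j$ and $g_n$ from time $j$ on. This is a version of the conditional expectation under $\P_{\nu_n,\nu_c}$ with $\nu_n=j$ and $\nu_c=k$. So
\begin{align*}
\varphi\leq\WADD(\tau)\,\mathbf 1_{\{\tau\geq k\}}
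\end{align*}
almost everywhere under $f^{\otimes(k-1)}$. By absolute continuity, the same holds almost everywhere under $f_n^{\otimes(k-1)}$.

Integrating against the latter measure gives \eqref{hyp} with $p=f_n$ and $d=\WADD(\tau)$, both for $(u,v)=(g,g)$ and for $(u,v)=(g,g_n)$. By Lemma~\ref{lem:lower}(i), the first choice gives $\WADD(\tau)\geq a_1^{-1}\log\gamma-O(1)$. When $\kappa_1=1$ and Assumption~\ref{as:var} holds, Lemma~\ref{lem:lower}(ii) applies to the second choice and gives $\WADD(\tau)\geq\Delta_1(\log\gamma)-O(1)$.

Together with the bounds on $\CADD(\tau)$, these estimates give $\WADD(\tau)\geq(1-o(1))\Delta_L(\log\gamma)$ in general, and $\WADD(\tau)\geq\Delta_L(\log\gamma)-O(1)$ under Assumption~\ref{as:var}. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:confusing}}

Here $\Delta_r(b)=b/a_r$. The upper bounds follow from \eqref{pollakupper} and Proposition~\ref{prop:delay}. The lower bounds follow from the two applications of Lemma~\ref{lem:lower} above with $u=v=g$, both of which use the delay only at $\nu_n=\infty$.

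\section{Proof of Proposition~\ref{prop:wsglr}}\label{app:wsglr}

Fix a small $\epsilon>0$. Let $I'=I+(I-\delta)^+$ and $m=\lfloor(1-\epsilon)b/I'\rfloor$, and take $\nu_c=1$ and $\nu_n=m+1$. Put $p_i=f$ for $i\leq m$ and $p_i=f_n$ for $i>m$. The common denominator of $\Lambda(k,t)$ and $\Lambda_n(k,t)$ is at least $\prod_{i=k}^tp_i(X_i)$.

We have $\KLD{g}{g_n}=\KLD{g_n}{g}=\delta$. So $\log(g/p_i)(X_i)$ has mean $I$ for $i\leq m$ and mean $I-\delta$ for $i>m$. For $\log(g_n/p_i)(X_i)$, the two means are interchanged. In either case, the means add up to at most $mI'\leq(1-\epsilon)b$ over any subinterval of $[1,2m]$.

By Kolmogorov's inequality, with probability tending to one, all these interval sums are within $\epsilon b/2$ of their means. Hence $\P_{m+1,1}(\tauW(b)>2m)\to1$. Letting $\epsilon\to0$ proves the first claim.

For the second claim, let $N=\lceil(1+\epsilon)b/I\rceil$, which is at most $m_b$ for small $\epsilon$ and large $b$. We have
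\begin{align*}
\log\Lambda(1,N)=\sum_{i=1}^N\log\frac{g(X_i)}{f(X_i)}-\max_{1\leq j\leq N+1}\sum_{i=j}^N\log\frac{f_n(X_i)}{f(X_i)}.
\end{align*}
For i.i.d.\ observations from $g$, the maximum is bounded in probability, because its summands have mean $a_0-a_1<0$. So the event
\begin{align*}
\Big\{\log\Lambda(1,N)\geq b,\ \sum_{i=1}^N\log\frac{g(X_i)}{f(X_i)}\leq(1+2\epsilon)b\Big\}
\end{align*}
has probability tending to one under $g$. By a change of measure, it has probability at least $e^{-(1+2\epsilon)b}/2$ under $f$ for large $b$. Applying this to consecutive blocks of length $N$ gives $\E_{\infty,\infty}[\tauW(b)]\leq2Ne^{(1+2\epsilon)b}$, and the claim follows.

\end{document}
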